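\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}

\newcommand{\per}{\operatorname{per}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\title{\bfseries Minimum permanents on bordered faces\\ of the Birkhoff polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the minimum permanent problem on the face of the Birkhoff polytope
whose pattern is an identity matrix of order $n$ bordered by $m$ full rows and columns.
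For all $m$ and $n$ the minimizing matrix is unique, and we determine it.
It lies in the interior of the face if and only if $n<m+\sqrt m$,
which proves a conjecture of Pula, Song and Wanless.
The main step is a variance estimate for a weighted random permutation.
It applies to a larger class of bordered patterns.

\medskip

\noindent
{\bf MSC-class}: primary 15A15; secondary 15B51, 05B20 \\
{\bf Key words}: permanent, doubly stochastic matrix, cohesive matrix,
barycentric matrix, rook polynomial, stable polynomial.
\end{abstract}

%
\section{Introduction}
%

Every doubly stochastic matrix $A$ of order $d$ satisfies
$$
\per A \ge \frac{d!}{d^d},
$$
with equality only if all entries of $A$ are equal.
This was conjectured by van der Waerden.
The inequality is due to Egorychev \cite{Egorychev} and Falikman \cite{Falikman},
and the case of equality to Egorychev.

Much less is known when some entries are required to vanish.
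For a square $(0,1)$-matrix $D$, let $\Omega(D)$ be the set of doubly stochastic matrices
which vanish wherever $D$ does. It is a face of the Birkhoff polytope.
A matrix of least permanent in $\Omega(D)$ is called a {\it minimizing matrix}.
Following Brualdi \cite{Brualdi}, one says that $D$ is {\it cohesive}
if some minimizing matrix is positive wherever $D$ is,
and {\it barycentric} if the average of the permutation matrices in $\Omega(D)$ is minimizing.
No general characterization of either class is known,
see the survey \cite{CW} and the recent discussion by Gurvits and Leake \cite[\S 1.4]{GL}.

Write $J_{r,s}$ for the $r\times s$ matrix of ones. Our subject is the pattern
$$
V_{m,n}=\begin{pmatrix} I_n & J_{n,m}\\ J_{m,n} & J_{m,m}\end{pmatrix}.
$$
To find the minimum permanent and all minimizing matrices on $\Omega(V_{m,n})$
is one of the problems in Minc's list \cite{Minc1987,CW}.
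Cases with small $m$ or small $n$ were treated by Minc \cite{Minc1984} and Song \cite{Song}.
The strongest results that we know of are those of Pula, Song and Wanless \cite{PSW}.
They conjectured that $V_{m,n}$ is cohesive but not barycentric for $1<n<m+\sqrt m$,
and that it is not cohesive for $n\ge m+\sqrt m$.
They proved that it is cohesive for $1<n<m+\sqrt m$ and not cohesive for $n\ge 2m$,
and they confirmed the conjecture by computer for $n<2m\le 200$.

We prove this conjecture and solve Minc's problem for all $m$ and $n$.
For $0\le u\le\min(m,n)$, define a matrix in $\Omega(V_{m,n})$ by
\begin{equation}\label{Eq:Au}
A(u)=\begin{pmatrix} xI_n & bJ_{n,m}\\ bJ_{m,n} & cJ_{m,m}\end{pmatrix},
\qquad x=\frac{n-u}{n},\quad b=\frac{u}{mn},\quad c=\frac{m-u}{m^2}.
\end{equation}
The main theorem says that $\Omega(V_{m,n})$ has exactly one minimizing matrix $A(u_*)$.
If $n\ge m+\sqrt m$, then $u_*=m$.
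Otherwise $u_*$ is the only solution in the interval $0<u<\min(m,n)$ of
\begin{equation}\label{Eq:Critical}
\sum_{k\ge0}(k-u)\,k!\binom mk\binom nk
\left(\frac{u^2}{n(n-u)(m-u)}\right)^{k}=0 .
\end{equation}

The threshold $m+\sqrt m$ comes from a variance.
Choose a permutation at random with the weights given by a minimizing matrix,
and count its entries in the lower right $m\times m$ block.
Real-rootedness of the generating function bounds the variance of this count from above,
while the optimality conditions bound it from below.
For $n\ge m+\sqrt m$ the two bounds are incompatible unless the block is zero.

The contents of the sections are as follows.

In \S 2, we recall the optimality conditions and the averaging method.
We then give a formula for the permanent of a bordered matrix
and deduce the upper bound for the variance.

In \S 3, we prove the lower bound and conclude that the block vanishes.
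Here $I_n$ may be replaced by a much more general pattern:
it suffices to have $m+\sqrt m$ or more rows with at most one nonzero entry each.

In \S 4, we reduce the problem on $\Omega(V_{m,n})$ to the family \eqref{Eq:Au}.
We show that \eqref{Eq:Critical} has exactly one solution when $n<m+\sqrt m$,
by means of a differential equation for the variance.

In \S 5, we prove uniqueness in the whole face and complete the proof of the main theorem.

%
\section{Minimizing matrices and bordered permanents}
%

We write $A(i|j)$ for the matrix obtained from $A$ by deleting row $i$ and column $j$,
and $A(i,i'|j,j')$ when two rows and two columns are deleted.
A matrix of order $d\ge2$ is {\it fully indecomposable}
if it has no zero submatrix of size $r\times(d-r)$ with $0<r<d$.
Each row of such a matrix has at least two nonzero entries.

\subsection{Optimality conditions and averaging}

We use the following theorem of Foregger \cite{Foregger}.

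\begin{prop}\label{Prop:Foregger}
Let $D=(d_{ij})$ be a fully indecomposable $(0,1)$-matrix and let
$A=(a_{ij})$ be a minimizing matrix in $\Omega(D)$.
Then $A$ is fully indecomposable.
If $d_{ij}=1$, then $\per A(i|j)\ge\per A$, and equality holds if $a_{ij}>0$. \qed
\end{prop}

Fix $d-2$ nonnegative row vectors of length $d$, and let $P(y,z)$ be the permanent
of the matrix formed by these rows together with $y$ and $z$.
This is a symmetric bilinear form.
The Alexandrov--Fenchel inequality for permanents (see \cite{Egorychev,vanLint}) states that
\begin{equation}\label{Eq:AF}
P(y,z)^2\ge P(y,y)P(z,z)
\qquad\text{for nonnegative $y$ and real $z$}.
\end{equation}

The next lemma is Minc's averaging lemma \cite{Minc1984}.
We include the proof because we need its first assertion in \S 5.

\begin{lem}\label{Lem:Average}
Let $D$ and $A$ be as in Proposition \ref{Prop:Foregger}.
Suppose that two rows of $D$ consist of ones.
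Let $y,z$ be the corresponding rows of $A$, and let $P$ be the form defined by the other rows of $A$.
Then $y-z$ lies in the kernel of $P$.
Replacing both $y$ and $z$ by $(y+z)/2$ gives another minimizing matrix.
The same holds for columns.
\end{lem}

\begin{proof}
Let $z$ be row $r$ of $A$. Proposition \ref{Prop:Foregger} gives
$$
P(y,y)=\sum_j y_j\per A(r|j)\ge\per A=P(y,z)>0,
$$
and likewise $P(z,z)\ge P(y,z)$.
By \eqref{Eq:AF}, the three values are equal.
Hence $w=y-z$ satisfies $P(y,w)=P(w,w)=0$.
By \eqref{Eq:AF} again, $P$ is negative semidefinite on the hyperplane $P(y,\cdot)=0$.
So $w$ is orthogonal to this hyperplane.
It is also orthogonal to $y$, which is not in the hyperplane, and thus it lies in the kernel.
The averaged matrix belongs to $\Omega(D)$ and has permanent $\frac14P(y+z,y+z)=\per A$.
\end{proof}

Let $Z$ be a $(0,1)$-matrix of order $N$ and let $m\ge1$. Put
\begin{equation}\label{Eq:Bordered}
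D=\begin{pmatrix} Z & J_{N,m}\\ J_{m,N} & J_{m,m}\end{pmatrix},
\end{equation}
and assume that $D$ is fully indecomposable.
We call the first $N$ rows and columns {\it inner}, the last $m$ {\it border} rows and columns,
and the lower right $m\times m$ block the {\it corner}.
A matrix is {\it reduced} if its border rows are all equal and its border columns are all equal.

Start from any minimizing matrix and apply Lemma \ref{Lem:Average} repeatedly,
running cyclically through all pairs of border rows and all pairs of border columns.
Each step is an orthogonal projection on the space of matrices,
and cyclic products of orthogonal projections converge to the projection
onto the intersection of their ranges.
We therefore obtain the following.

\begin{cor}\label{Cor:Reduced}
Every minimizing matrix in $\Omega(D)$ is the first term of a sequence of minimizing matrices,
each obtained from its predecessor by averaging two border rows or two border columns,
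which converges to a reduced minimizing matrix.
The sum of the entries of the corner is constant along the sequence. \qed
\end{cor}

For $m=1$ every matrix is reduced, and the sequence is understood to be constant.

\subsection{The permanent of a reduced matrix}

Let $A\in\Omega(D)$ be reduced. Denote its inner block by $X=(x_{ij})$,
the border entries of inner row $i$ by $b_i$,
the border entries of inner column $j$ by $b'_j$, and the entries of the corner by $c$.
Define
$$
F(y_1,\dots,y_N)=\sum_M\ \prod_{(i,j)\in M}x_{ij}
\prod_{\text{$i$ free}}b_iy_i\prod_{\text{$j$ free}}b'_j,
\qquad f(t)=F(t,\dots,t).
$$
Here $M$ runs over the matchings between inner rows and inner columns,
and a row $i$ or column $j$ is free if $M$ does not cover it.

Put $(m)_k=m(m-1)\cdots(m-k+1)$.
A matching with $k\le m$ free rows also has $k$ free columns.
It extends to a permutation without further inner entries in
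$(m)_k^2\,(m-k)!=m!\,(m)_k$ ways, and each extension uses $m-k$ entries of the corner.
For $k>m$ there is no extension.
Writing $\partial=d/dz$, we obtain
\begin{equation}\label{Eq:PerFormula}
\per A=m!\,G(c),\qquad\text{where}\quad G(z)=f(\partial)\,z^m .
\end{equation}
In particular, $F$ and $G$ are not zero.

A polynomial is {\it stable} if it has no zero at which all variables have positive imaginary part.

\begin{lem}\label{Lem:Stable}
The polynomial $F$ is stable, and $f$ and $G$ have only real zeros.
\end{lem}

\begin{proof}
The first assertion is a form of the Heilmann--Lieb theorem \cite{HL}; we recall a standard proof.
Let $g$ be stable and let $\lambda_0,\dots,\lambda_N\ge0$.
On the product of upper half-planes, each $(\partial g/\partial y_i)/g$ has nonpositive imaginary part.
By the open mapping theorem, $\lambda_0+\sum_i\lambda_i(\partial g/\partial y_i)/g$
is either constant or free of zeros there.
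Hence $\lambda_0g+\sum_i\lambda_i\,\partial g/\partial y_i$ is stable or zero.
Now $F$ is obtained from
$$
\prod_{j=1}^N\Bigl(b'_j+\sum_{i=1}^N x_{ij}\frac{\partial}{\partial y_i}\Bigr)\,y_1\cdots y_N
$$
by replacing each $y_i$ with $b_iy_i$.
So $F$ is stable, where Hurwitz's theorem covers the case that some $b_i$ vanish.

It follows that $f$ has only real zeros.
Thus $f(\partial)$ is a constant times a product of operators $\partial+\lambda$ with $\lambda$ real.
Each of them preserves real-rootedness, by Rolle's theorem.
\end{proof}

Choose a permutation $\sigma$ with probability $\prod_i a_{i\sigma(i)}/\per A$.
Let $K$ be the set of inner rows which $\sigma$ sends to border columns, and put $\kappa=|K|$.
Then $\sigma$ uses exactly $m-\kappa$ entries of the corner.

\begin{prop}\label{Prop:Variance}
Suppose that $c>0$ and put $\mu=\bE\kappa$. Then
\begin{equation}\label{Eq:Upper}
\Var\kappa\le\frac{\mu(m-\mu)}{m},
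\end{equation}
and $\Cov(\kappa,\one_{i\in K})\ge0$ for every inner row $i$.
\end{prop}

\begin{proof}
The generating function of $m-\kappa$ is $G(cz)/G(c)$.
It has degree at most $m$, nonnegative coefficients and real zeros.
So $m-\kappa$ is distributed as a sum of $m$ independent Bernoulli variables,
with means $\theta_1,\dots,\theta_m\in[0,1]$ say.
Since $\sum_j\theta_j=m-\mu$, we have
$$
\Var\kappa=\sum_{j=1}^m\theta_j(1-\theta_j)\le(m-\mu)-\frac{(m-\mu)^2}{m},
$$
which is \eqref{Eq:Upper}.

For the second assertion we use a theorem of Borcea, Br\"and\'en and Liggett \cite[Theorem 4.19]{BBL}:
if a random subset has a stable generating polynomial,
and the cardinalities $k-1$ and $k$ both have positive probability,
then its law conditioned on cardinality $k$ stochastically dominates
its law conditioned on cardinality $k-1$.
Given $\kappa=k$, the generating polynomial of $K$ is proportional to the part of $F$ of degree $k$.
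The possible values of $\kappa$ are consecutive integers, by the first part of the proof.
Hence $\bP(i\in K\mid\kappa=k)$ is nondecreasing in $k$, and the covariance is nonnegative.
\end{proof}

%
\section{A vanishing theorem for the corner}
%

In this section, we combine Proposition \ref{Prop:Variance} with the optimality conditions.

\begin{thm}\label{Thm:Vanishing}
Let $D$ be a fully indecomposable matrix of the form \eqref{Eq:Bordered}.
Suppose that $n$ of the rows of $Z$ contain at most one nonzero entry each, where $n\ge m+\sqrt m$.
Then the corner of every minimizing matrix in $\Omega(D)$ is zero.
In particular, $D$ is not cohesive.
\end{thm}

\begin{proof}
Suppose not. By Corollary \ref{Cor:Reduced} there is a reduced minimizing matrix $A$ with $c>0$.
By Proposition \ref{Prop:Foregger},
$$
\bP(\sigma(i)=j)=\frac{a_{ij}\per A(i|j)}{\per A}=a_{ij}\qquad\text{for all $i,j$}.
$$
Hence $\bP(i\in K)=mb_i$, and $\mu=\bE\kappa$ satisfies $m-\mu=m^2c>0$.

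Let $S$ be the given set of $n$ rows.
For $i\in S$, let $x_i=1-mb_i$ be the sum of row $i$ of $X$.
We have $x_i<1$, because row $i$ of $A$ has at least two nonzero entries.
We claim that
\begin{equation}\label{Eq:Lower}
\Cov(\kappa,\one_{i\in K})\ge(m-\mu)\,\frac{x_i^2}{1-x_i}\qquad(i\in S).
\end{equation}
If $x_i=0$, both sides vanish.
Otherwise let $j$ be the inner column with $x_{ij}=x_i$.
Let $r$ be a border row and $s$ a border column.
In $A(r|j)$, the only nonzero entries of row $i$ are its $m$ border entries.
Expanding along this row and using Proposition \ref{Prop:Foregger}, we find
$$
(1-x_i)\per A(i,r|j,s)=\per A(r|j)\ge\per A .
$$
The event $i\notin K$ means that $\sigma(i)=j$.
Summing over the $m^2$ positions of the corner gives
$$
\bE\bigl[(m-\kappa)\one_{i\notin K}\bigr]
=m^2c\,x_i\,\frac{\per A(i,r|j,s)}{\per A}\ge(m-\mu)\frac{x_i}{1-x_i}.
$$
Subtracting $(m-\mu)x_i$, we obtain \eqref{Eq:Lower},
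since $\Cov(m-\kappa,\one_{i\notin K})=\Cov(\kappa,\one_{i\in K})$.

Now $\Var\kappa$ is the sum of $\Cov(\kappa,\one_{i\in K})$ over all inner rows,
and the terms with $i\notin S$ are nonnegative by Proposition \ref{Prop:Variance}.
Also $0<\sum_{i\in S}(1-x_i)\le\mu<m\le n$.
So \eqref{Eq:Upper}, \eqref{Eq:Lower} and the Cauchy--Schwarz inequality give
$$
\frac{\mu}{m}\ge\frac{\Var\kappa}{m-\mu}\ge\sum_{i\in S}\frac{x_i^2}{1-x_i}
\ge\frac{\bigl(\sum_{i\in S}x_i\bigr)^2}{\sum_{i\in S}(1-x_i)}\ge\frac{(n-\mu)^2}{\mu}.
$$
Therefore $n\le\mu+\mu/\sqrt m<m+\sqrt m$, a contradiction.
\end{proof}

\begin{remark}
The matrix $V_{m,n}$ is fully indecomposable, being irreducible with positive diagonal.
So the case $Z=I_n$ shows that $V_{m,n}$ is not cohesive for $n\ge m+\sqrt m$.
In this case $S$ contains every inner row, and the theorem from \cite{BBL} is not needed.
By Corollary \ref{Cor:PSW} below, the threshold in Theorem \ref{Thm:Vanishing} is sharp for every $m$.
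\qed
\end{remark}

%
\section{Reduction to rook polynomials}
%

From now on $D=V_{m,n}$ with $m,n\ge1$, and $\nu=\min(m,n)$.
We shall use Laguerre's inequality
\begin{equation}\label{Eq:Laguerre}
H(c)H''(c)\le H'(c)^2,
\end{equation}
which holds for every real $c$ and every real polynomial $H$ with only real zeros.

\subsection{Reduced minimizing matrices}

Reductions by symmetry are standard in this problem, see \cite{Minc1984,Song,PSW}.
We need the following form, which applies to every reduced minimizing matrix.

\begin{prop}\label{Prop:OneParameter}
Every reduced minimizing matrix in $\Omega(V_{m,n})$ equals $A(u)$ for some $0<u\le\nu$.
\end{prop}

\begin{proof}
Let $A$ be such a matrix, with inner diagonal entries $x_1,\dots,x_n$.
Then $b'_i=b_i$ and $x_i=1-mb_i$.
We have $b_i>0$ because $A$ is fully indecomposable.
It suffices to prove that all $b_i$ are equal, since we may then take $u=mnb_1$.

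Suppose that $b_1>b_2$.
Here $f(t)=\prod_i(x_i+b_i^2t)$.
The polynomial $H(z)=\prod_{i\ge3}(x_i+b_i^2\partial)\,z^m$ has only real zeros.
Put $\alpha=H(c)$, $\beta=H'(c)$ and $\gamma=H''(c)$.
These numbers are nonnegative, and \eqref{Eq:PerFormula} becomes
$$
\frac{\per A}{m!}=x_1(\alpha x_2+\beta b_2^2)+b_1^2(\beta x_2+\gamma b_2^2).
$$
The two terms come from the permutations with $\sigma(1)=1$ and $\sigma(1)\ne1$, respectively.
Thus, for a border column $s$,
$$
\frac{\per A(1|1)}{m!}=\alpha x_2+\beta b_2^2,\qquad
\frac{\per A(1|s)}{m!}=\frac{b_1}{m}(\beta x_2+\gamma b_2^2).
$$
The same formulas hold with the indices $1$ and $2$ exchanged.

Since $x_2>x_1\ge0$, Proposition \ref{Prop:Foregger} gives
$\per A(2|2)\le\per A(1|1)$ and $\per A(1|s)=\per A(2|s)>0$.
After division by $b_1-b_2$, these relations become
$$
\beta(b_1+b_2)\le m\alpha,\qquad \beta=\gamma b_1b_2 .
$$
If $\beta=0$, then $\gamma=0$ and $\per A(1|s)=0$. So $\beta>0$.
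As $mb_i\le1$, we get
$$
\alpha\gamma\ge\beta^2\Bigl(\frac1{mb_1}+\frac1{mb_2}\Bigr)\ge2\beta^2,
$$
which contradicts \eqref{Eq:Laguerre}.
\end{proof}

\subsection{The problem in one variable}

Let
$$
R(t)=\sum_{k=0}^{\nu}r_kt^k,\qquad r_k=k!\binom mk\binom nk,
$$
be the rook polynomial of the $m\times n$ board.
For $t>0$, consider the distribution $r_kt^k/R(t)$ on $\{0,1,\dots,\nu\}$.
Its mean is $\mu(t)=tR'(t)/R(t)$ and its variance is $t\mu'(t)>0$.
So $\mu$ is an increasing bijection from $(0,\infty)$ to $(0,\nu)$.
Let $\tau(u)$ be the inverse function, and let $v(u)$ be the variance at $t=\tau(u)$.

For $0<u<\nu$ we use the notation
$$
p=n-u,\qquad q=m-u,\qquad t(u)=\frac{u^2}{npq},\qquad w(u)=\frac{p^2q}{u}.
$$
Then \eqref{Eq:Critical} is the equation $\mu(t(u))=u$.

\begin{lem}\label{Lem:Sign}
For $0<u<\nu$, the four numbers
$$
\frac{d}{du}\per A(u),\qquad \mu(t(u))-u,\qquad t(u)-\tau(u),\qquad v(u)-w(u)
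$$
have the same sign. Moreover,
\begin{equation}\label{Eq:ODE}
v'=p+q+(pq+v)\Bigl(\frac1u-\frac1v\Bigr).
\end{equation}
\end{lem}

\begin{proof}
With $x,b,c$ as in \eqref{Eq:Au}, we have $b^2/(xc)=t(u)$. Formula \eqref{Eq:PerFormula} gives
\begin{equation}\label{Eq:PerAu}
\per A(u)=m!\sum_{k=0}^{\nu}r_k\,b^{2k}x^{n-k}c^{m-k}=m!\,x^nc^mR(t(u)).
\end{equation}
Differentiating the sum term by term and writing $\mu=\mu(t(u))$, we find
$$
\frac{d}{du}\log\per A(u)=\frac{2\mu}{u}-\frac{n-\mu}{p}-\frac{m-\mu}{q}
=(\mu-u)\Bigl(\frac2u+\frac1p+\frac1q\Bigr).
$$
Since $\mu(t)$ is increasing, the first three numbers have the same sign.

Next multiply the identity $(k+1)r_{k+1}=(n-k)(m-k)r_k$ by $\tau^{k+1}/R(\tau)$ and sum over $k$.
This gives
\begin{equation}\label{Eq:MeanIdentity}
u=\tau\,(pq+v).
\end{equation}
Hence $t(u)-\tau(u)$ has the sign of $u(pq+v)-npq=u(v-w)$.

Finally, $\tau'/\tau=1/v$. Differentiating $v=u/\tau-pq$
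and using \eqref{Eq:MeanIdentity} gives \eqref{Eq:ODE}.
\end{proof}

\begin{prop}\label{Prop:UniqueRoot}
If $n<m+\sqrt m$, then \eqref{Eq:Critical} has exactly one solution $u_*$ in $(0,\nu)$.
The function $\per A(u)$ is strictly decreasing on $[0,u_*]$ and strictly increasing on $[u_*,\nu]$.
\end{prop}

\begin{proof}
By Lemma \ref{Lem:Sign}, it is enough to determine the sign of $\delta=v-w$.

As $u\to0$, the variance $v$ is bounded and $w\to\infty$. So $\delta<0$ near $0$.
As $u\to\nu$, we have $\tau\to\infty$, and both $v$ and $\nu-u$ are of the form
$(r_{\nu-1}/r_\nu)\tau^{-1}+O(\tau^{-2})$. Hence $v/(\nu-u)\to1$.
On the other hand, $w/(\nu-u)$ tends to $0$ if $n\le m$, and to $(n-m)^2/m<1$ if $n>m$.
So $\delta>0$ near $\nu$.

If $v$ is replaced by $w$ on the right-hand side of \eqref{Eq:ODE},
the result is $p+q+npq/u^2-n/p$. Also
$$
w'=-\frac{2pq}{u}-\frac{p^2}{u}-\frac{p^2q}{u^2}.
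$$
Subtracting and using $u+p=n$, we obtain
$$
\delta'=a\,\delta+\frac np\,\eta,\qquad\text{where}\quad
a=\frac1u+\frac{pq}{vw},\qquad \eta=\frac{p^2}{u}+\frac{pq(n+p)}{u^2}-1 .
$$
The function $a$ is continuous on $(0,\nu)$, and $\eta$ is strictly decreasing there.
Put
$$
\widetilde\delta(u)=\delta(u)\exp\Bigl(-\int_{\nu/2}^u a(s)\,ds\Bigr).
$$
Then $\widetilde\delta'$ has the sign of $\eta$.
So $\widetilde\delta$ is first strictly increasing and then strictly decreasing,
where one of the two ranges may be empty.
It is negative near $0$ and positive near $\nu$.
Therefore it has exactly one zero $u_*$,
and it is negative on $(0,u_*)$ and positive on $(u_*,\nu)$.
\end{proof}

%
\section{The minimizing matrix on $\Omega(V_{m,n})$}
%

We can now prove the main theorem. Let $u_*$ be as in Proposition \ref{Prop:UniqueRoot} if $n<m+\sqrt m$,
and put $u_*=m$ otherwise.

\begin{thm}\label{Thm:Main}
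For all positive integers $m$ and $n$, the matrix $A(u_*)$ is the only minimizing matrix
in $\Omega(V_{m,n})$.
If $n<m+\sqrt m$, the minimum permanent is the value of \eqref{Eq:PerAu} at $u_*$.
If $n\ge m+\sqrt m$, it is
$$
\binom nm\frac{(m!)^2\,(n-m)^{n-m}}{n^{n+m}} .
$$
\end{thm}

\begin{proof}
Put $A_*=A(u_*)$.
A reduced minimizing matrix exists by Corollary \ref{Cor:Reduced},
and any such matrix has the form $A(u)$ by Proposition \ref{Prop:OneParameter}.
Proposition \ref{Prop:UniqueRoot} or Theorem \ref{Thm:Vanishing} then gives $u=u_*$.
So $A_*$ is the only reduced minimizing matrix.
The value of its permanent follows from \eqref{Eq:PerFormula}.
This completes the proof for $m=1$, and we now assume $m\ge2$.

Let $P_*$ be the bilinear form defined by the rows of $A_*$ other than two border rows.
We claim that $P_*$ is nondegenerate.
Let $x,b,c$ be the entries of $A_*$, and note that $x,b>0$.
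For $\ell\ge0$, put
$$
\rho_\ell=(m-2)!\,(x+b^2\partial)^\ell z^{m-2}\Big|_{z=c}.
$$
We have $\rho_\ell>0$ if $c>0$ or $\ell\ge m-2$.
Since $c=0$ occurs only for $n>m$, all the numbers $\rho_\ell$ used below are positive.

The matrix of $P_*$ has zero diagonal.
Its entry at $j\ne j'$ is the permanent of $A_*$ with two border rows and the columns $j,j'$ deleted.
If an inner column $j$ is deleted, then row $j$ must be sent to a border column.
By the count which gave \eqref{Eq:PerFormula}, the entry is therefore
$$
\begin{cases}
m(m-1)b^2\rho_{n-2} & \text{if both columns are inner},\\
(m-1)b\,\rho_{n-1} & \text{if exactly one is inner},\\
\rho_n & \text{if neither is inner}.
\end{cases}
$$
When $n=1$, the first case does not occur, and the terms involving $\rho_{n-2}$ are omitted below.

The space splits into three subspaces which are mutually orthogonal for $P_*$.
On the vectors of sum zero supported on the inner coordinates,
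$P_*$ is $-m(m-1)b^2\rho_{n-2}$ times the standard scalar product.
On the vectors of sum zero supported on the border coordinates,
it is $-\rho_n$ times the standard scalar product.
The third subspace is spanned by the indicator vectors of the inner and of the border coordinates,
whose Gram determinant is
\begin{equation}\label{Eq:Gram}
n\,m^2(m-1)^2b^2\bigl((n-1)\rho_{n-2}\rho_n-n\rho_{n-1}^2\bigr).
\end{equation}
For $n\ge2$, apply \eqref{Eq:Laguerre} to $H=(m-2)!\,(x+b^2\partial)^{n-2}z^{m-2}$. This gives
$$
\rho_{n-1}^2-\rho_{n-2}\rho_n=b^4\bigl(H'(c)^2-H(c)H''(c)\bigr)\ge0 .
$$
So \eqref{Eq:Gram} is negative for every $n\ge1$, and the claim follows.
Since $A_*$ is symmetric, the corresponding form for two border columns is also nondegenerate.

We finish by undoing the averaging, as in Egorychev's proof of uniqueness (see \cite{vanLint}).
Let $A_0$ be any minimizing matrix, and let $A_0,A_1,\dots$ be the sequence in
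Corollary \ref{Cor:Reduced}. It converges to $A_*$.
For large $\ell$, the forms attached to pairs of border rows or border columns of $A_\ell$
are therefore nondegenerate.
By Lemma \ref{Lem:Average}, such an $A_\ell$ is reduced, and hence equals $A_*$.

Suppose that $A_{\ell+1}=A_*$, and that it was obtained by averaging the border rows $y,z$ of $A_\ell$.
The other rows of $A_\ell$ are those of $A_*$.
So $y-z$ lies in the kernel of $P_*$ by Lemma \ref{Lem:Average}, which gives $y=z$ and $A_\ell=A_*$.
The same argument applies to columns.
By downward induction, $A_0=A_*$.
\end{proof}

The conjecture of Pula, Song and Wanless follows.

\begin{cor}\label{Cor:PSW}
The matrix $V_{m,n}$ is cohesive if and only if $n<m+\sqrt m$.
It is barycentric if and only if $n=1$.
\end{cor}

\begin{proof}
The matrix $A(u)$ is positive wherever $V_{m,n}$ is if and only if $0<u<\nu$.
This proves the first assertion.
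For $n=1$, the face is the whole Birkhoff polytope, which is barycentric by \cite{Egorychev,Falikman}.

Conversely, suppose that $V_{m,n}$ is barycentric.
There are $m!\,r_k$ permutation matrices in $\Omega(V_{m,n})$ with $\kappa=k$.
By symmetry, the average of all of them is $A(\mu(1))$.
Hence $u_*=\mu(1)\in(0,\nu)$.
By Lemma \ref{Lem:Sign}, at $u=u_*$ we have $t(u)=\tau(u)=1$ and $v=w$.
Thus $u^2=npq$ and
$$
v=\frac{p^2q}{u}=\frac{pu}{n}=u-\frac{u^2}{n}.
$$
The polynomial $R$ has only real zeros, because $z^mR(1/z)=(1+\partial)^nz^m$.
So the distribution $r_k/R(1)$ is that of a sum of $\nu$ independent Bernoulli variables.
This gives $v\le u-u^2/\nu$, with equality only if the variables have equal means.
It follows that $\nu=n$ and that all zeros of $R$ coincide.
Since $r_0=1$ and $r_1=mn$, we get $R(t)=(1+mt)^n$.
Comparing the coefficients of $t^2$ gives $m(m-1)\binom n2=m^2\binom n2$, and so $n=1$.
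\end{proof}

\begin{example}
Let $m=2$. The cohesive cases are $n=1,2,3$.
For $n=2$ and $n=3$, equation \eqref{Eq:Critical} reduces to
$$
7u^3-24u^2+32u-16=0\qquad\text{and}\qquad 11u^3-48u^2+81u-54=0,
$$
with $u_*\approx1.21$ and $u_*\approx1.77$, respectively.
For $n\ge4$ the corner vanishes, and the minimum permanent is $2(n-1)(n-2)^{n-2}/n^{n+1}$.
\qed
\end{example}

\end{document}
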